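\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\Qgeq}{\Q_{\geq 0}}
\newcommand{\PP}{\mathcal P}
\newcommand{\logic}{\ensuremath{\mathcal L_{\Z,\Q}}\xspace}
\newcommand{\TA}{\textsc{ta}\xspace}
\newcommand{\TPDA}{\textsc{tpda}\xspace}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\fract}[1]{\{#1\}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\now}{\mathsf{now}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\elapse}{\mathsf{elapse}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\tick}{\checkmark}
\newcommand{\step}[1]{\xrightarrow{#1}}
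\newcommand{\run}[1]{\stackrel{#1}{\leadsto}}
\newcommand{\NT}[3]{A_{#1,#2,#3}}

\title{Binary reachability of timed pushdown automata\\
via a grammar of timestamp types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemente and Lasota proved that the reachability relation of a timed pushdown
automaton with integer, modular, and fractional constraints is definable by
existential formulas of linear arithmetic, computable in doubly exponential time.
We give a short proof of this theorem.
It reads a context-free grammar directly off the automaton, leaves all clock
constraints as they are, and verifies the grammar by one induction.
The formulas are obtained in singly exponential time.
\end{abstract}

\section{Introduction}

The region construction decides which locations of a timed automaton (\TA) are
reachable~\cite{AD94}.
A finer question asks for a description of all pairs of configurations connected by a run.
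Comon and Jurski~\cite{CJ99} showed that this \emph{binary reachability relation}
is definable in linear arithmetic.
Their theorem has been reproved several times~\cite{Dima02,KP05,QSW17,FQSW20},
and Dang~\cite{Dang03} extended it to automata with an untimed stack.

The question is harder when the stack is timed~\cite{AAS12,UM15},
since a configuration then holds unboundedly many running clocks.
In the \emph{timed pushdown automata} (\TPDA) of Clemente and Lasota~\cite{CL18},
every push and pop may compare stack clocks with global clocks
through integer, modular, and fractional constraints.
The main theorem of~\cite{CL18} states that the reachability relation of a \TPDA,
including the number of occurrences of each input letter,
is expressed by existential formulas of linear arithmetic.
These are computed in doubly exponential time, and in exponential time for \TA.

\paragraph{Contributions.}
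We give a direct proof of this theorem, with a singly exponential bound for all \TPDA.
We replace each clock by the \emph{timestamp} at which it was zero,
and use a region-like equivalence on tuples of timestamps, whose classes we call \emph{types}.
The proof rests on three observations.
\begin{enumerate}
\item Timestamps do not change while they are on the stack.
A push and its matching pop therefore amount to one condition on the two endpoints
of the enclosed run, and this condition depends only on their type.
\item Time only moves forward.
Hence the integer part of the type of a concatenation of two runs
is determined by the types of the two runs.
\item If a run logs its resets and the ticks of absolute time,
then the log and the initial integer parts determine all later integer parts.
Only fractional parts remain to be chosen, and density of the order lets us choose them.
\end{enumerate}
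It follows that the logs are generated by a grammar whose nonterminals
consist of two locations and a type.
Parikh's theorem turns this grammar into the required formula.

\paragraph{Discussion.}
The proof in~\cite{CL18} is a chain of reductions.
It makes pushes copy the global clocks, removes integer constraints from pops,
removes the remaining integer and modular constraints,
and passes to register automata over a cyclic order, before it arrives at a grammar.
It eliminates quantifiers both for clock constraints and for the cyclic order.
The journal version~\cite{CL21} replaces register automata by clock difference relations,
with their own quantifier elimination,
and keeps a chain of reductions to automata with only fractional constraints.
We need none of these reductions, because our types retain enough of the integer parts
to evaluate the original constraints.
What remains of quantifier elimination is Lemma~\ref{lem:extension},
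an Ehrenfeucht--Fra\"iss\'e argument about cutting an interval into pieces.
The shortest proof we know for \TA, by Fr\"anzle, Quaas, Shirmohammadi, and
Worrell~\cite{FQSW20}, does not treat a stack.

Several ingredients are borrowed.
Timestamps appear as the reset-point semantics of Dima~\cite{Dima02}
and as registers in~\cite{CL15,CL18}.
Types are a variant of regions~\cite{AD94},
and changing the length of large gaps between timestamps is used in~\cite{CL15,AGJK19}.
Our grammar has the same shape as the one that \cite{CL18} builds for register automata.
Recovering integer parts by counting ticks, while guessing which clocks will be reset again,
comes from~\cite{QSW17,CL18,FQSW20}.
The new point is that such a grammar can be built for the original automaton,
and that it yields runs between \emph{prescribed} endpoints (Lemma~\ref{lem:realisation}).
Exponential bounds for location reachability and emptiness are known in related
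models~\cite{AAS12,UM15,AGJK19};
we are not aware of an earlier one for the reachability relation of \TPDA.

\paragraph{Notations.}
We write $\floor a$ and $\fract a$ for the integer and the fractional part of $a\in\Q$,
and apply both to tuples entrywise.
We put $\I=\Q\cap[0,1)$ and write $\equiv_m$ for congruence modulo $m\geq1$.
The concatenation of tuples $a$ and $b$ is $(a,b)$.
The \emph{Parikh image} of a word maps each letter to its number of occurrences.

\section{Linear arithmetic and types}
\label{sec:types}

\emph{Linear arithmetic} \logic is first-order logic with an integer sort
$(\Z,\leq,(\equiv_m)_{m\geq 1},+)$ and a rational sort $(\Q,\leq,+)$,
with constants written in binary.
We represent a rational $a$ by an integer variable $\floor a$
and a rational variable $\fract a$ constrained to lie in $\I$.
The equation $a+b=c$ then abbreviates the quantifier-free formula
\begin{equation}
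\label{eq:sum}
\bigvee_{e\in\{0,1\}}
\bigl(\floor a+\floor b+e=\floor c\ \wedge\ \fract a+\fract b=\fract c+e\bigr).
\end{equation}
We use one external result. It combines the product of a grammar with an
automaton~\cite{BPS61} and an efficient form of Parikh's theorem~\cite[Theorem~4]{VSS05}.

\begin{fact}
\label{fact:parikh}
Given a context-free grammar and a nondeterministic finite automaton,
one can compute in polynomial time an existential Presburger formula
defining the set of Parikh images of the words in the intersection of their languages.
\end{fact}

\paragraph{Types.}
Fix a modulus $M\geq1$ and let $K\geq M$. For integers $g,h$, write $g\sim_K h$ if
\[
g=h,\qquad\text{or}\qquad
g\equiv_M h\ \text{ and }\ (g,h\geq K\ \text{ or }\ g,h\leq -K).
\]
This equivalence preserves signs and is compatible with negation
and with addition of \emph{natural} numbers.
Every natural number is equivalent to one below $2K$.
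Two tuples of rationals $a,b$ over the same index set have the same \emph{$K$-type},
written $a\approx_K b$, if for all indices $i,j$,
\begin{equation}
\label{eq:type}
\begin{gathered}
\floor{a_i}-\floor{a_j}\ \sim_K\ \floor{b_i}-\floor{b_j},\\
\fract{a_i}\leq\fract{a_j}\Leftrightarrow\fract{b_i}\leq\fract{b_j},
\qquad
\fract{a_i}=0\Leftrightarrow\fract{b_i}=0 .
\end{gathered}
\end{equation}
For fixed $b$, this is a quantifier-free \logic formula in $a$.
Equivalent tuples are ordered in the same way,
and they stay equivalent when we drop or repeat corresponding entries.
We also use the following immediate properties.
\begin{description}
\item[Splitting.]
$a\approx_K b$ holds iff $\floor a\approx_K\floor b$ and $\fract a\approx_K\fract b$.
\item[Density.]
If $a,b,c$ are tuples over $\I$ and $a\approx_K b$,
then $(a,c)\approx_K(b,d)$ for some tuple $d$ over $\I$.
Indeed, $\I$ is densely ordered, with least element $0$ and no greatest element.
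\item[Gaps.]
Two integer tuples sorted by the same permutation have the same $K$-type
if their corresponding \emph{gaps}, the differences between consecutive entries,
are $\sim_K$-equivalent.
Indeed, up to sign, every difference is a sum of gaps.
\end{description}

\begin{lemma}[Small tuples]
\label{lem:small}
Every tuple of at most $N$ rationals has the same $K$-type as a tuple over the set
$D=\{\,i+\frac{j}{N+1}\mid i,j\in\N,\ i<2KN,\ j\leq N\,\}$.
\end{lemma}

\begin{proof}
Move the least integer part to $0$, and replace each gap between integer parts
by an equivalent one below $2K$.
Replace the $j$-th smallest nonzero fractional value by $\frac j{N+1}$.
\end{proof}

\begin{lemma}[Extension]
\label{lem:extension}
Let $C\geq M$ and $K=(2k+1)C$, and let $a\approx_K b$ be nonempty tuples.
For every $c\in\Q^k$ there is $d\in\Q^k$ with $(a,c)\approx_C(b,d)$.
\end{lemma}

\begin{proof}
Density provides the fractional parts, so by splitting we may assume that all entries are integers.
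Sort $(a,c)$. For entries of $c$ before the first or after the last entry of $a$,
copy the distance to that entry.
The other entries of $c$ cut each gap $g$ of $a$ into at most $k+1$ pieces.
It suffices to cut the corresponding gap $h\sim_K g$ of $b$ into $\sim_C$-equivalent pieces.
If $g=h$, use the same pieces.
Otherwise $g,h\geq(2k+1)C$, so a longest piece of $g$ has length at least $C$.
Replace each of the at most $k$ other pieces by an equivalent one below $2C$.
What remains of $h$ is at least $C$, and it is congruent modulo $M$ to the longest piece.
The two are therefore equivalent.
\end{proof}

\section{Timed pushdown automata}
\label{sec:tpda}

We recall the model of~\cite{CL18}.

\paragraph{Clock constraints.}
Clocks take values in $\Qgeq$.
A \emph{constraint} is any Boolean combination of the atoms
\[
\floor x\leq k,\quad \floor x-\floor y\leq k,\quad
\floor x\equiv_m k,\quad \floor x-\floor y\equiv_m k,\quad
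\fract x=0,\quad \fract x\leq\fract y,
\]
where $x,y$ are clocks, and $k\in\Z$ and $m\geq1$ are written in binary.

\paragraph{The model and its semantics.}
A \TPDA $\PP=\tuple{\Sigma,\Gamma,L,X,Z,\Delta}$ consists of finite sets of
input letters, stack symbols, locations, global clocks, stack clocks, and rules.
A configuration $\tuple{\ell,\mu,\sigma}$ has a location $\ell$, a valuation $\mu\in\Qgeq^X$,
and a stack $\sigma\in(\Gamma\times\Qgeq^Z)^*$.
A rule $\tuple{\ell,\op,r}\in\Delta$ moves from $\ell$ to $r$
and performs one of the following operations.
\begin{itemize}
\item $a\in\Sigma\cup\{\varepsilon\}$ reads $a$.
\item $\varphi$, a constraint over $X$, tests that $\mu\models\varphi$.
\item $\reset(Y)$ sets the clocks in $Y\subseteq X$ to $0$.
\item $\elapse$ adds an arbitrary $\delta\in\Qgeq$ to all global clocks
and to all clocks on the stack.
\item $\push(\alpha:\psi)$, with $\psi$ a constraint over $X\cup Z$,
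pushes any $(\alpha,\zeta)$ such that $(\mu,\zeta)\models\psi$.
\item $\pop(\alpha:\psi)$ removes the top entry,
provided it is some $(\alpha,\zeta)$ with $(\mu,\zeta)\models\psi$.
\end{itemize}
A \emph{run} is a finite sequence of such moves.
A \TA is a \TPDA without push and pop rules.

\paragraph{The reachability relation.}
For $\pi\in\N^\Sigma$, write $\mu\run{\pi}_{\ell r}\nu$ if some run from
$\tuple{\ell,\mu,\varepsilon}$ to $\tuple{r,\nu,\varepsilon}$
reads a word with Parikh image $\pi$.
A family of \logic formulas $\psi_{\ell r}$ \emph{expresses} the reachability relation if,
for all $\ell,r\in L$, $\mu,\nu\in\Qgeq^X$, and $\pi\in\N^\Sigma$,
\[
\mu\run{\pi}_{\ell r}\nu\quad\text{iff}\quad
(\floor\mu,\fract\mu,\pi,\floor\nu,\fract\nu)\models\psi_{\ell r}.
\]
The \emph{untimed language} $L^{\mathrm{un}}(\ell,r)$ consists of the words read by runs from
$\tuple{\ell,\bar0,\varepsilon}$ to $\tuple{r,\bar0,\varepsilon}$,
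where $\bar0$ is the zero valuation.

\paragraph{Main results.}
The first theorem is the main theorem of~\cite{CL18}, with its bound for \TA
now holding for all \TPDA.

\begin{theorem}
\label{thm:main}
Given a \TPDA, one can compute in exponential time
a family of existential \logic formulas expressing its reachability relation.
\end{theorem}

\noindent
The companion result of~\cite{CL18} follows from the same grammar.

\begin{theorem}
\label{thm:lang}
The untimed languages of a \TPDA are effectively context-free.
\end{theorem}

\section{Runs over timestamps}
\label{sec:stamps}

Fix a \TPDA $\PP$.
Replace each rule $\tuple{\ell,\elapse,r}$ by
$\tuple{\ell,\varepsilon,p}$, $\tuple{p,\elapse,p}$, $\tuple{p,\varepsilon,r}$ with $p$ fresh,
and add a rule $\tuple{\ell,\varepsilon,\ell}$ at every location.
Reachability and untimed languages between the original locations are unchanged.
It now suffices to consider nonempty runs in which each elapse lasts at most one time unit.

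Let $M$ be the product of the moduli in $\PP$,
and let $k_{\max}\geq 0$ be the largest absolute value of a constant $k$ in its constraints
($M=1$ and $k_{\max}=0$ if there are none). Put
\[
C=M+k_{\max}+1,\qquad K=(2|Z|+1)\,C .
\]
From now on $\approx$ means $\approx_K$, and $[a]$ is the $K$-type of $a$.

\paragraph{Snapshots.}
Let $\hat X=X\uplus\{\now\}$.
A \emph{snapshot} is a tuple $s\in\Q^{\hat X}$ with $s_x\leq s_\now$ for all $x\in X$.
It represents the valuation $x\mapsto s_\now-s_x$.
Likewise, at time $s_\now$ a tuple $z\in\Q^Z$ with entries at most $s_\now$
represents the stack valuation $y\mapsto s_\now-z_y$.
We write $s\models\varphi$ and $(s,z)\models\psi$ when the represented valuations
satisfy these constraints.
An elapse of time changes only the entry $\now$.

\begin{lemma}
\label{lem:constraints}
Whether $s$, respectively $(s,z)$, satisfies a constraint of $\PP$ depends only on its $C$-type.
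\end{lemma}

\begin{proof}
Let clocks $x,y$ have timestamps $a,b$, so that their values are $s_\now-a$ and $s_\now-b$.
Let $e_a$ be $1$ if $\fract{s_\now}<\fract a$ and $0$ otherwise, and similarly for $e_b$. Then
\[
\floor x=\floor{s_\now}-\floor a-e_a,\qquad \fract x=\fract{s_\now}-\fract a+e_a .
\]
So $\fract x=0$ iff $\fract a=\fract{s_\now}$,
and $\fract x\leq\fract y$ iff $e_a<e_b$, or $e_a=e_b$ and $\fract b\leq\fract a$.
The type determines these conditions.
Each of $\floor x$ and $\floor x-\floor y$ is a difference of integer parts of two timestamps,
plus a correction in $\{-1,0,1\}$ that the type determines.
Since $C\geq k_{\max}+2$ and every modulus divides $M$,
replacing that difference by a $\sim_C$-equivalent one affects no integer or modular atom.
\end{proof}

\paragraph{Traces.}
A \emph{trace} is a word over $\Sigma\uplus X\uplus\{\tick\}$.
It logs the input letters, the resets, and the moments when absolute time reaches the next integer.
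Traces act on vectors $n\in\Z^{\hat X}$, letter by letter from left to right:
\[
\tick\ \text{ performs }\ n_\now:=n_\now+1,\qquad
x\in X\ \text{ performs }\ n_x:=n_\now,
\]
and input letters do nothing. The result of applying $w$ to $n$ is written $n\cdot w$.

\paragraph{Steps and brackets.}
For snapshots $s,t$, there is a \emph{step} $(\ell,s)\step w(r,t)$
if some rule $\tuple{\ell,\op,r}$ satisfies one of the following.
\begin{itemize}
\item $\op=a\in\Sigma\cup\{\varepsilon\}$, $t=s$, and $w=a$.
\item $\op=\varphi$, $s\models\varphi$, $t=s$, and $w=\varepsilon$.
\item $\op=\reset(Y)$, $t$ is obtained from $s$ by setting the entries in $Y$ to $s_\now$,
and $w$ lists $Y$ in a fixed order.
\item $\op=\elapse$, $t$ agrees with $s$ on $X$, $s_\now\leq t_\now$,
and $w=\tick^{d}$ where $d=\floor{t_\now}-\floor{s_\now}\in\{0,1\}$.
\end{itemize}
A pair of snapshots $(s,t)$ is \emph{chronological} if $s_\now\leq t_\now$
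and every $t_x$ either equals $s_x$ or is at least $s_\now$.
If $(s,u)$ and $(u,t)$ are chronological, then so is $(s,t)$.
A quadruple of locations $(\ell,p,q,r)$ is a \emph{bracket} for a chronological pair $(s,t)$
if there are rules $\tuple{\ell,\push(\alpha:\psi),p}$ and $\tuple{q,\pop(\alpha:\psi'),r}$
and a tuple $z\in\Q^Z$ with entries at most $s_\now$ such that
\[
(s,z)\models\psi\qquad\text{and}\qquad(t,z)\models\psi' .
\]
The same $z$ occurs twice because timestamps do not change on the stack.

Let $\leadsto$ be the least relation closed under the rules
\begin{gather*}
\frac{(\ell,s)\step w(r,t)}{(\ell,s)\run w(r,t)}
\qquad\qquad
\frac{(\ell,s)\run{w_1}(p,u)\qquad(p,u)\run{w_2}(r,t)}{(\ell,s)\run{w_1w_2}(r,t)}
\\[1ex]
\frac{(p,s)\run w(q,t)\qquad(\ell,p,q,r)\text{ is a bracket for }(s,t)}{(\ell,s)\run w(r,t)} .
\end{gather*}
This is the usual decomposition of a nonempty run with empty stack at both ends.
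Such a run is a single move, a concatenation of two shorter such runs,
or such a run enclosed by a push and its matching pop (insert an $\varepsilon$-move if necessary).
Consequently:
\begin{itemize}
\item[$(\ast)$]
$\PP$ has a run from $\tuple{\ell,\mu,\varepsilon}$ to $\tuple{r,\nu,\varepsilon}$
reading $v\in\Sigma^*$ iff $(\ell,s)\run w(r,t)$ for some snapshots $s,t$ representing $\mu,\nu$
and some trace $w$ whose projection to $\Sigma$ is $v$.
\end{itemize}
Moreover, $(\ell,s)\run w(r,t)$ implies that $(s,t)$ is chronological
and that $\floor t=\floor s\cdot w$,
because both properties hold for steps and are preserved by the other two rules.

The next two lemmas are the first two observations of the introduction.

\begin{lemma}[Invariance]
\label{lem:invariance}
Let $(s,t)\approx(s',t')$. If one of these pairs is chronological, then so is the other,
and they have the same steps (with the same locations and traces) and the same brackets.
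\end{lemma}

\begin{proof}
Being chronological and being a step are defined by comparisons between entries,
by constraints of $\PP$, and by a difference $d\in\{0,1\}$ of integer parts.
All of these are preserved, by Lemma~\ref{lem:constraints} and since $K\geq C\geq2$.
If $z$ witnesses a bracket for $(s,t)$, then Lemma~\ref{lem:extension} gives $z'$
with $(s,t,z)\approx_C(s',t',z')$.
By Lemma~\ref{lem:constraints}, $z'$ witnesses the same bracket for $(s',t')$.
\end{proof}

\begin{lemma}[Gluing]
\label{lem:gluing}
Let $(s,u)\approx(s',u')$ and $(u,t)\approx(u',t')$, all four pairs being chronological.
Then $(\floor s,\floor t)\approx(\floor{s'},\floor{t'})$.
\end{lemma}

\begin{proof}
Only the differences $\floor{t_j}-\floor{s_i}$, for $i,j\in\hat X$, need to be checked.
If $t_j=u_j$, then also $t'_j=u'_j$, and the first equivalence applies.
Otherwise $s_i\leq u_\now\leq t_j$, and likewise for the primed tuples. Then
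\[
\floor{t_j}-\floor{s_i}=\bigl(\floor{t_j}-\floor{u_\now}\bigr)+\bigl(\floor{u_\now}-\floor{s_i}\bigr)
\]
is a sum of two natural numbers, each $\sim_K$-equivalent to its primed counterpart.
\end{proof}

\section{From timed pushdown automata to grammars}
\label{sec:grammar}

This section proves the following description of $\leadsto$.

\begin{theorem}
\label{thm:grammar}
One can compute in exponential time a context-free grammar $G$
with a nonterminal $\NT\ell\tau r$ for all $\ell,r\in L$
and all types $\tau$ of chronological pairs,
such that for every chronological $(s,t)$ and every trace $w$,
\[
(\ell,s)\run w(r,t)\qquad\text{iff}\qquad
w\in L(\NT\ell{[s,t]}r)\ \text{ and }\ \floor t=\floor s\cdot w .
\]
\end{theorem}

\paragraph{The grammar.}
The productions are the three rules defining $\leadsto$,
with pairs of snapshots replaced by their types:
\begin{align*}
\NT\ell{[s,t]}r&\to w
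&&\text{for each step }(\ell,s)\step w(r,t),\\
\NT\ell{[s,t]}r&\to\NT\ell{[s,u]}p\ \NT p{[u,t]}r
&&\text{for all }\ell,p,r\text{ and chronological }(s,u),(u,t),\\
\NT\ell{[s,t]}r&\to\NT p{[s,t]}q
&&\text{for each bracket }(\ell,p,q,r)\text{ for }(s,t).
\end{align*}
Clearly every derivation of $\leadsto$ maps to a derivation of $G$.
For the converse, we build a run from the root of a derivation of $G$ downwards.
The induction hypothesis does not assume that the endpoints have the right type.
It obtains this as part of the conclusion.

\begin{lemma}[Realisation]
\label{lem:realisation}
Let $w\in L(\NT\ell{[s',t']}r)$, and let $s,t\in\Q^{\hat X}$ satisfy
\[
\floor s\approx\floor{s'},\qquad
(\fract s,\fract t)\approx(\fract{s'},\fract{t'}),\qquad
\floor t=\floor s\cdot w .
\]
Then $(s,t)\approx(s',t')$ and $(\ell,s)\run w(r,t)$.
\end{lemma}

\begin{proof}
We use induction on the derivation of $w$.
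The statement depends on $(s',t')$ only through its type,
so we may take $(s',t')$ to be the pair that gives rise to the first production.
By splitting, $(s,t)\approx(s',t')$ follows once we know
\begin{equation}
\label{eq:goal}
(\floor s,\floor t)\approx(\floor{s'},\floor{t'}).
\end{equation}

\emph{Step.}
Here $(\ell,s')\step w(r,t')$, so $\floor{t'}=\floor{s'}\cdot w$.
If $w$ contains no $\tick$, then $\floor t$ and $\floor{t'}$ arise from
$\floor s$ and $\floor{s'}$ by copying the same entries, and \eqref{eq:goal} holds.
Otherwise $w=\tick$, and the only new entry is $\floor{t_\now}=\floor{s_\now}+1$.
Its difference with $\floor{s_i}$ is $1+(\floor{s_\now}-\floor{s_i})$.
The second summand is a natural number equivalent to its primed counterpart,
so \eqref{eq:goal} holds again.
By Lemma~\ref{lem:invariance}, $(\ell,s)\step w(r,t)$.

\emph{Concatenation.}
Here $w=w_1w_2$ with $w_1\in L(\NT\ell{[s',u']}p)$ and $w_2\in L(\NT p{[u',t']}r)$,
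for chronological $(s',u')$ and $(u',t')$.
Define $u$ by putting $\floor u=\floor s\cdot w_1$ and choosing $\fract u$, by density, so that
\[
(\fract s,\fract u,\fract t)\approx(\fract{s'},\fract{u'},\fract{t'}).
\]
The induction hypothesis for $w_1$ gives $(s,u)\approx(s',u')$ and $(\ell,s)\run{w_1}(p,u)$.
In particular $\floor u\approx\floor{u'}$. Also $\floor t=\floor u\cdot w_2$.
So the induction hypothesis applies to $w_2$,
and gives $(u,t)\approx(u',t')$ and $(p,u)\run{w_2}(r,t)$.
Hence $(\ell,s)\run w(r,t)$, and Lemma~\ref{lem:gluing} gives~\eqref{eq:goal}.

\emph{Bracket.}
Here $w\in L(\NT p{[s',t']}q)$ and $(\ell,p,q,r)$ is a bracket for $(s',t')$.
The induction hypothesis gives $(s,t)\approx(s',t')$ and $(p,s)\run w(q,t)$.
By Lemma~\ref{lem:invariance}, $(\ell,p,q,r)$ is also a bracket for $(s,t)$,
so $(\ell,s)\run w(r,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
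We have already observed the implication from left to right.
The converse is Lemma~\ref{lem:realisation} with $(s',t')=(s,t)$.

It remains to compute $G$.
Each production is witnessed by some locations and rules together with a tuple
$(s,t)$, $(s,u,t)$, or $(s,t,z)$, of length at most $N=3|X|+|Z|+3$.
By Lemmas~\ref{lem:constraints} and~\ref{lem:invariance},
any tuple of the same type witnesses the same production.
By Lemma~\ref{lem:small}, it therefore suffices to try all tuples over $D$.
There are $(KN)^{O(N)}$ of them.
Checking a given witness, or comparing the types of two given tuples, takes polynomial time.
Since $K\leq 2NC$, the total time is $|\PP|^{O(1)}\cdot(CN)^{O(N)}$.
This is exponential, as $N$ and $\log C$ are $O(|\PP|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lang}]
Consider the types $\tau$ of chronological pairs in which both snapshots represent $\bar0$.
This is a property of the type, since it only asserts equalities between entries.
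We claim that $L^{\mathrm{un}}(\ell,r)$ is the projection to $\Sigma$
of the union of the languages $L(\NT\ell\tau r)$.
It is contained in this projection by $(\ast)$ and Theorem~\ref{thm:grammar}.
Conversely, given $w\in L(\NT\ell{[s',t']}r)$, Lemma~\ref{lem:realisation}
with $s=s'$ and $t=(\floor{s'}\cdot w)+\fract{t'}$
gives $(\ell,s)\run w(r,t)$ with $[s,t]=[s',t']$, and $(\ast)$ applies.
\end{proof}

\section{From grammars to formulas}
\label{sec:formula}

It remains to express the action of traces in Presburger arithmetic.
As in~\cite{QSW17,CL18,FQSW20}, we count ticks relative to the last reset of each clock.

\begin{lemma}
\label{lem:count}
For every nonterminal $A$ of $G$ one can compute, in time polynomial in $|G|$, $|\Sigma|$,
and $2^{|X|}$, an existential Presburger formula $\theta_A(n,\pi,n')$
that holds iff some $w\in L(A)$ satisfies $n'=n\cdot w$
and contains each $a\in\Sigma$ exactly $\pi(a)$ times.
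\end{lemma}

\begin{proof}
Annotate each letter $b$ of a trace with the set $F\subseteq X$ of clocks
that occur strictly later in the trace.
Correct annotations are recognised by the automaton whose states are the subsets of $X$,
all of them initial and only $\emptyset$ final, with transitions
$F\cup(\{b\}\cap X)\step{(b,F)}F$.
Extend $G$ so that each letter $b$ is rewritten to an arbitrary pair $(b,F)$.
Fact~\ref{fact:parikh} then gives a formula for the Parikh images $g$
of the correctly annotated words of $L(A)$.
To obtain $\theta_A$, quantify $g$ existentially and require, for all $a\in\Sigma$ and $x\in X$,
\begin{gather*}
\pi(a)=\sum_F g(a,F),\qquad n'_\now=n_\now+\sum_F g(\tick,F),\\
n'_x=\begin{cases}
n_x&\text{if }\sum_F g(x,F)=0,\\
n_\now+\sum_{F\ni x}g(\tick,F)&\text{otherwise.}
\end{cases}
\end{gather*}
This is correct because the last sum counts the ticks before the last occurrence of $x$.
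\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each type $\tau$ of chronological pairs, let $\chi_\tau(s,t)$ be the quantifier-free
formula~\eqref{eq:type} that defines it, using a representative over $D$.
By $(\ast)$, Theorem~\ref{thm:grammar}, and Lemma~\ref{lem:count},
$\mu\run\pi_{\ell r}\nu$ holds iff
\[
\exists s,t\ \ \bigwedge_{x\in X}\bigl(s_x+\mu(x)=s_\now\ \wedge\ t_x+\nu(x)=t_\now\bigr)
\ \wedge\ \bigvee_\tau\bigl(\chi_\tau(s,t)\wedge\theta_{\NT\ell\tau r}(\floor s,\pi,\floor t)\bigr).
\]
With each rational represented by its integer and fractional part,
and the equations expanded by~\eqref{eq:sum}, this is an existential \logic formula
$\psi_{\ell r}(\floor\mu,\fract\mu,\pi,\floor\nu,\fract\nu)$.
The whole family is computed in time $|\PP|^{O(1)}\cdot(CN)^{O(N)}$,
which is exponential in the size of $\PP$.
\end{proof}

\end{document}
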